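\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Flyn}{\mathcal{FL}yn}
\newcommand{\SF}{\mathcal{SF}}
\DeclareMathOperator{\sort}{sort}

\begin{document}
\title{Whitney twins, Whitney duals, and commutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez D'Le\'on, Hallam, and Quiceno proved that the posets of weighted and of pointed partitions have EW-labelings and share three Whitney duals, which are pairwise nonisomorphic for $n\ge4$. We give a short proof. All three duals are posets of words under partial commutation. Their upper filters are therefore smaller posets of the same family, and their lower intervals are distributive lattices. The six dualities then follow from one count and one matrix inversion, and a word of three letters separates the two posets of Lyndon forests. The list behind the count also yields the EW- and EL-labelings.
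\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P$ be a finite graded poset with minimum $\hat0$, rank function $\rho$, and M\"obius function $\mu$. Its \emph{Whitney numbers of the first and second kind} are
\[
w_k(P)=\sum_{\rho(p)=k}\mu(\hat0,p),\qquad W_k(P)=\#\{p\in P:\rho(p)=k\}.
\]
Two posets are \emph{Whitney twins} if both sequences agree. Posets $P$ and $Q$ are \emph{Whitney duals} if $|w_k(P)|=W_k(Q)$ and $|w_k(Q)|=W_k(P)$ for every $k$. Gonz\'alez D'Le\'on and Hallam \cite{GH} introduced this duality and constructed a dual $R_\lambda(P)$ from any EW-labeling $\lambda$ of $P$.

\subsection{Weighted and pointed partitions}

The weighted partition poset $\Pi_n^w$ \cite{DK} and the pointed partition poset $\Pi_n^\bullet$ \cite{CV,Val} come from operad theory. Gonz\'alez D'Le\'on and Wachs \cite{GW} found an EL-labeling $\lambda_w$ of $\Pi_n^w$ and showed that the two posets are twins. Their formulas also show that both are dual to the poset $\SF_n$ of rooted forests of Reiner \cite{Rei} and Sagan \cite{Sag}. The arXiv version of \cite{GH} shows that $\lambda_w$ is an EW-labeling and that $\Pi_n^w$ has two nonisomorphic duals. Gonz\'alez D'Le\'on, Hallam, and Quiceno extended these results to the following theorem. Its terms are defined in Sections \ref{sec:lab} and \ref{sec:forests}.

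\begin{theorem}[\cite{GHQ}]\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item $\lambda_w$ and $\lambda_\bullet$ are EW-labelings of $\Pi_n^w$ and $\Pi_n^\bullet$, respectively.
\item $\lambda_w$, $\lambda_{\bullet_2}$, and $\lambda_\bullet^*$ are EL-labelings of $\Pi_n^w$, $\Pi_n^\bullet$, and the order dual $(\Pi_n^\bullet)^*$, respectively.
\item $R_{\lambda_w}(\Pi_n^w)$ and $R_{\lambda_\bullet}(\Pi_n^\bullet)$ are isomorphic to the posets $\Flyn_n^w$ and $\Flyn_n^\bullet$ of bicolored and of pointed Lyndon forests, respectively.
\item $\Pi_n^w$ and $\Pi_n^\bullet$ are Whitney twins, and each of $\Flyn_n^w$, $\Flyn_n^\bullet$, and $\SF_n$ is a Whitney dual of both.
\item $\Flyn_n^w\not\cong\Flyn_n^\bullet$ for $n\ge4$, and neither is isomorphic to $\SF_n$ for $n\ge3$.
\end{enumerate}
\end{theorem}

Part (2) answers a question of Chapoton and Vallette \cite{CV}. It is applied in \cite{GHQ} to bases of operads, and we do not revisit those applications.

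\subsection{Partial commutation}

The proof in \cite{GHQ}, for which we refer to the 2023 arXiv version, draws on the general duality theorem of \cite{GH}, the shellability theorem of \cite{GW}, and the Whitney numbers computed in \cite{GW,Sag}. It inspects the rank two intervals type by type. Two further case analyses are left to the thesis \cite{Qui}: the proof of (3), and a check of the intervals of $\Flyn_4^\bullet$ for (5).

We need none of these. Our observation is that the three forest posets are instances of one construction, namely words ordered by prefix in which certain pairs of letters commute. Cancelling a prefix shows that every principal upper filter is a smaller poset of the same family. The Whitney numbers of one kind then determine those of the other, so only half of the duality has to be checked. That half says that a block $B$ carries $|B|$ stars (Lemma \ref{lem:stars}), just as it carries $|B|$ weights and $|B|$ points. In particular, our proofs of (4) and (5) do not use the EW or EL properties. The only results we quote in proving Theorem \ref{thm:main} are two textbook facts about distributive lattices.

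The tools are classical. Partial commutation and its M\"obius function are due to Cartier and Foata \cite{CF}, and heaps to Viennot \cite{Vie}. Lemma \ref{lem:normal} is a variant of the normal form attached to a transitive orientation; see Diekert \cite{Die}. The matrix inversion is \cite[Exercise 3.130]{EC1}; it was applied to $\SF_n$ in \cite{Sag} and to the two partition posets in \cite{GW}. Identifying chains that differ by exchanges of labels is the idea behind the quotient construction of \cite{GH}. Finally, the increasing chains of Section \ref{sec:lab} are those found in \cite{GW,GHQ}, and that section condenses their arguments by treating the labelings together.

\subsection{Organization of this article}

Section \ref{sec:lab} treats the labelings and proves (1) and (2). Section \ref{sec:forests} describes the forest posets by words and proves (3). Section \ref{sec:duals} proves (4) and (5).

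\section{EW- and EL-labelings}\label{sec:lab}

\subsection{Edge labelings}

An \emph{edge labeling} assigns to each cover relation an element of a poset of labels. Reading a saturated chain upward gives a word. An \emph{ascent} in a word is a pair of consecutive letters $xy$ with $x<y$. A word, or its chain, is \emph{increasing} if all consecutive pairs are ascents, and \emph{ascent-free} if none is.

\begin{definition}
An \emph{ER-labeling} is an edge labeling with exactly one increasing maximal chain in each interval. It is an \emph{EL-labeling} if that chain lexicographically precedes all other maximal chains of the interval. An ER-labeling is an \emph{EW-labeling} if
\begin{itemize}
\item whenever the increasing chain of a rank two interval has word $xy$, exactly one chain of that interval has word $yx$, and
\item distinct ascent-free maximal chains of an interval have distinct words.
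\end{itemize}
\end{definition}

\subsection{The two posets and their words}

A \emph{weighted partition} of $[n]$ gives each block $B$ a weight in $\{0,\dots,|B|-1\}$. A \emph{pointed partition} gives each block $B$ a point in $B$. We call the weight or the point the \emph{decoration} of $B$, and we call $\min B$ its \emph{name}.

A \emph{letter} is a symbol $(a,b)^u$ with \emph{entries} $a<b$ in $[n]$ and \emph{color} $u\in\{0,1\}$. It acts on a partition that has blocks named $a$ and $b$ by merging them. In the weighted case the new weight is $u$ plus the two old weights. In the pointed case the new block takes the point of block $a$ if $u=1$, and the point of block $b$ if $u=0$. These merges are the cover relations of $\Pi_n^w$ and $\Pi_n^\bullet$, and each is labeled by its letter.

There are two orders $\Lambda_n^w$ and $\Lambda_n^\bullet$ on the letters. In both, letters with different first entries are compared by their first entries. For distinct letters with the same first entry,
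\begin{equation}\label{eq:orders}
(a,b)^u<(a,c)^v\iff
\begin{cases}
b\le c\text{ and }u\le v&\text{in }\Lambda_n^w,\\
u<v,\text{ or }u=v=1\text{ and }b<c&\text{in }\Lambda_n^\bullet.
\end{cases}
\end{equation}
The labelings $\lambda_w$, $\lambda_\bullet$, and $\lambda_{\bullet_2}$ are given by the pairs $(\Pi_n^w,\Lambda_n^w)$, $(\Pi_n^\bullet,\Lambda_n^\bullet)$, and $(\Pi_n^\bullet,\Lambda_n^w)$. Reversing the orders of both $\Pi_n^\bullet$ and $\Lambda_n^\bullet$ gives $\lambda_\bullet^*$.

Call a word \emph{legal} if the second entry of a letter is never an entry of a later letter. The letter $(a,b)^u$ removes the name $b$ and keeps all other names. Hence the saturated chains starting at $\pi$ correspond bijectively to the legal words whose entries are names of blocks of $\pi$. We will use the following property of both orders:
\begin{equation}\label{eq:swap}
\text{if $xy$ is legal and $x<y$, then $yx$ is legal.}
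\end{equation}
Indeed, for $x=(a,b)^u$ and $y=(c,d)^v$ we have $d\ne b$ by legality, and $d>c\ge a$.

Write $U(p)=\{q:q\ge p\}$. A sequence of posets $(X_n)_{n\ge1}$, with $X_n$ of rank $n-1$, is \emph{uniform} if $U(p)\cong X_{n-\rho(p)}$ for all $p\in X_n$.

\begin{lemma}\label{lem:uniform}
The sequences $(\Pi_n^w)$ and $(\Pi_n^\bullet)$ are uniform, by isomorphisms that change labels only through an increasing renumbering of their entries.
\end{lemma}

\begin{proof}
Number the blocks of $\pi$ in order of their names. For each block of $\sigma\ge\pi$, record which blocks of $\pi$ it contains, together with the weight it has gained or the block that supplied its point. This map is injective, sends $\pi$ to $\hat0$, and commutes with merges.
\end{proof}

So properties of the labelings need only be checked on intervals $[\hat0,\sigma]$.

\subsection{Stars and increasing chains}

A \emph{star} on $B=\{b_0<\dots<b_m\}$ is a set of $m$ pairwise comparable letters $(b_0,b_i)^{u_i}$, one for each $i\in[m]$. Applied in increasing order, it merges the singletons of $B$ into one decorated block. When $B$ is fixed we abbreviate $(b_0,b_i)^u$ to $i^u$.

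\begin{lemma}\label{lem:stars}
In either order there are exactly $|B|$ stars on $B$. For each of $\lambda_w$, $\lambda_\bullet$, and $\lambda_{\bullet_2}$, every decoration of $B$ is produced by exactly one star.
\end{lemma}

\begin{proof}
Comparability means $u_1\le\dots\le u_m$ in $\Lambda_n^w$. In $\Lambda_n^\bullet$ it means that at most one $u_i$ is $0$. Written in increasing order, the stars are therefore
\begin{equation}\label{eq:stars}
\begin{array}{ll}
1^0\cdots j^0\,(j+1)^1\cdots m^1&\text{in }\Lambda_n^w,\\[2pt]
j^0\,1^1\cdots(j-1)^1(j+1)^1\cdots m^1&\text{in }\Lambda_n^\bullet,
\end{array}
\end{equation}
for $0\le j\le m$, where both words mean $1^1\cdots m^1$ when $j=0$. Both put the point at $b_j$, and the first gives weight $m-j$.
\end{proof}

\begin{proposition}\label{prop:ER}
The labelings $\lambda_w$, $\lambda_\bullet$, and $\lambda_{\bullet_2}$ are ER-labelings. The increasing chain of $[\hat0,\sigma]$ builds the blocks of $\sigma$ in order of their names, each by its star.
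\end{proposition}

\begin{proof}
First entries weakly increase along an increasing word, so no letter $(a,b)^v$ comes after a letter $(b,c)^u$. Thus every first entry survives as a name in $\sigma$. The word is therefore a concatenation of stars on the blocks of $\sigma$, in order of their names. Conversely, every such concatenation is legal and increasing, and by Lemma \ref{lem:stars} exactly one of them ends at $\sigma$.
\end{proof}

\begin{theorem}\label{thm:EW}
The labelings $\lambda_w$ and $\lambda_\bullet$ are EW-labelings.
\end{theorem}

\begin{proof}
A saturated chain is determined by its bottom element and its word. By \eqref{eq:swap}, it remains to show that a legal ascent $xy$ has the same effect as $yx$. This is clear if $x$ and $y$ have no common entry. Otherwise $x=(a,b)^u$ and $y=(a,c)^v$, since both words are legal. Both words then merge the same three blocks and add weight $u+v$. In $\Lambda_n^\bullet$ the relation $x<y$ forces $v=1$, so $y$ does not move the point of block $a$, and both words give the same point.
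\end{proof}

\begin{theorem}\label{thm:EL}
The labelings $\lambda_w$, $\lambda_{\bullet_2}$, and $\lambda_\bullet^*$ are EL-labelings.
\end{theorem}

\begin{proof}
Reversing both orders preserves increasing chains, so $\lambda_\bullet^*$ is also an ER-labeling. We compare the increasing chain with another chain at the place where they first diverge. It then suffices to prove two claims about the increasing chain of $[\hat0,\sigma]$, for $\sigma\ne\hat0$.

\emph{For $\lambda_w$ and $\lambda_{\bullet_2}$, its bottom edge has a smaller label than every other bottom edge.} Let $B=\{b_0<\dots<b_m\}$ be the nonsingleton block of $\sigma$ with least name, and let $j$ be the index of its star in \eqref{eq:stars}. The bottom edges have distinct labels, each of the form $i^u$ or with first entry greater than $b_0$. If $j>0$, the chain starts with $1^0$, the least such letter. If $j=0$, it starts with $1^1$. In that case no $i^0$ occurs, since after it $B$ could neither reach weight $m$ nor have point $b_0$.

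\emph{For $\lambda_\bullet$, its top edge has a larger label than every other top edge.} Now let $B$ be the nonsingleton block with greatest name. A top edge splits a block of $\sigma$, whose name is the first entry of the label, so only edges that split $B$ matter. If $m=1$ there is just one. If $m\ge2$, the chain ends with $t^1$, where $t=\max([m]\setminus\{j\})$. An edge that splits off $\{b_i:i\in S\}$, with $\emptyset\ne S\subseteq[m]$, has label $(\min S)^0$ if $j\in S$ and $(\min S)^1$ otherwise. This is less than $t^1$ unless $S=\{t\}$. Only one edge has $S=\{t\}$, because the points $b_t$ and $b_j$ of the two parts are forced.
\end{proof}

\section{Combinatorial descriptions by commutation classes}\label{sec:forests}

\subsection{Three posets of words}

We add a third alphabet $\Lambda_n^s$. Its letters are the ordered pairs $(a,b)$ of distinct elements of $[n]$, totally ordered lexicographically. Legal words are defined as before. A \emph{star} on $B$ is now a set $\{(a,b):b\in B\setminus\{a\}\}$ with $a\in B$, so again there are $|B|$ stars on $B$.

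In any of the three alphabets, say that $x$ and $y$ \emph{commute} if they are comparable and both $xy$ and $yx$ are legal. Explicitly:
\begin{itemize}
\item[(C)] Letters with no common entry commute. Letters with a common entry commute if and only if they have the same first entry, have different second entries, and are comparable.
\end{itemize}
The letters of a legal word $\alpha$ are distinct. Write $\alpha\sim\beta$ if $\beta$ is a rearrangement of $\alpha$ that keeps the relative order of every noncommuting pair. Then $\beta$ is legal too, because legality is a condition on pairs. This equivalence relation is compatible with concatenation, and prefixes cancel: $\alpha\beta\sim\alpha\gamma$ implies $\beta\sim\gamma$.

\begin{definition}
The posets $Q_n^w$, $Q_n^\bullet$, and $Q_n^s$ consist of the classes $[\alpha]$ of legal words over $\Lambda_n^w$, $\Lambda_n^\bullet$, and $\Lambda_n^s$. We set $[\alpha]\le[\gamma]$ if $\gamma\sim\alpha\beta$ for some $\beta$.
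\end{definition}

These posets are graded by length and have rank $n-1$. Their covers are $[\alpha]\lessdot[\alpha x]$, where $\alpha x$ is legal.

Let $\sort(\alpha)$ be the result of swapping the leftmost ascent of $\alpha$ until none remains. The process stops, since each swap reduces the number of pairs in which a smaller letter precedes a larger one.

\begin{lemma}\label{lem:normal}
Each class $[\alpha]$ in $Q_n^w$ or $Q_n^\bullet$ contains exactly one ascent-free word, namely $\sort(\alpha)$.
\end{lemma}

\begin{proof}
By \eqref{eq:swap} the letters of an ascent commute, so $\sort(\alpha)\sim\alpha$. Suppose that $\beta\sim\gamma$ are distinct and ascent-free. After cancelling a common prefix, $\beta$ starts with $x$ and $\gamma$ starts with $y\ne x$. These letters commute, so by symmetry we may assume $x<y$. Every letter before $y$ in $\beta$ comes after $y$ in $\gamma$, and so is comparable with $y$. Let $z$ be the last of them with $z<y$. The letter following $z$ in $\beta$ is at least $y$, so $\beta$ has an ascent, a contradiction.
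\end{proof}

For an EW-labeling $\lambda$, the poset $R_\lambda(P)$ of \cite{GH} consists of the pairs $(p,\alpha)$, where $\alpha$ is the word of an ascent-free chain from $\hat0$ to $p$. Its covers are $(p,\alpha)\lessdot(q,\sort(\alpha x))$, where $p\lessdot q$ has label $x$. For our labelings $\alpha$ determines $p$, so Lemma \ref{lem:normal} gives
\begin{equation}\label{eq:R}
R_{\lambda_w}(\Pi_n^w)\cong Q_n^w,\qquad R_{\lambda_\bullet}(\Pi_n^\bullet)\cong Q_n^\bullet.
\end{equation}

\subsection{Three posets of forests}

The poset $\SF_n$ consists of the rooted forests on the vertex set $[n]$. A cover makes one root a child of another root.

For the other two posets, consider forests of planar binary trees whose leaves are labeled bijectively by $[n]$ and whose internal nodes are colored $0$ or $1$. Let $r$ be an internal node of color $u$, and let $a$ and $b$ be the least leaves of its left and right subtrees. The forest is \emph{normalized} if $a<b$ for every $r$, and we then call $(a,b)^u$ the letter of $r$.

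Now consider each node whose left child is internal. Write $(a,c)^v$ for its letter and $(a,b)^u$ for the letter of that child. A normalized forest is
\begin{itemize}
\item a \emph{bicolored Lyndon forest} if at every such node $b>c$ or $u>v$;
\item a \emph{pointed Lyndon forest} if at every such node $u\ge v$, and $b>c$ in case $u=v=1$.
\end{itemize}
These are the elements of $\Flyn_n^w$ and $\Flyn_n^\bullet$. To go up by a cover, join two trees under a new node $r$ of either color, with the least leaf on the left. Then \emph{slide} $r$ until the forest is again of the required kind. In a slide, $r$ and its left child change places, each keeping its color and its right subtree.

\begin{theorem}\label{thm:forests}
We have $\SF_n\cong Q_n^s$, $\Flyn_n^w\cong Q_n^w$, and $\Flyn_n^\bullet\cong Q_n^\bullet$.
\end{theorem}

\begin{proof}
Let $(a,b)\in\Lambda_n^s$ make the root $b$ a child of the root $a$. The legal words are then the saturated chains from $\hat0$ in $\SF_n$, and the letters of a word are the parent--child pairs of the forest it reaches. Two legal words with the same letters are equivalent, since letters of $\Lambda_n^s$ that are legal in both orders commute. Hence $\SF_n\cong Q_n^s$.

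In a normalized forest $F$, the nodes whose letters have first entry $a$ form a path going up from the leaf $a$, each being the left child of the next. Read their letters upward to get a word $\alpha_a$, and put $\alpha(F)=\alpha_n\cdots\alpha_1$. This is a bijection from normalized forests to legal words with weakly decreasing first entries. Its inverse starts from $n$ leaves and, for each letter $(a,b)^u$ in turn, joins the trees with least leaves $a$ and $b$ under a node of color $u$.

An ascent of $\alpha(F)$ can only come from a left child and its parent, and the two Lyndon conditions are the negations of the two lines of \eqref{eq:orders}. Every ascent-free word has weakly decreasing first entries. So the Lyndon forests of each kind correspond to the ascent-free legal words in the matching order.

For $x=(a,b)^u$, the word $\alpha(F)x$ is legal exactly when $a$ and $b$ are least leaves of trees of $F$. Joining these trees under a node of color $u$ appends $x$ to $\alpha_a$. In $\alpha(F)x$, this moves $x$ past the letters of $\alpha_{a-1}\cdots\alpha_1$, which are all smaller than $x$. Each slide then moves $x$ past one more smaller letter, until no ascent remains. The result is $\sort(\alpha(F)x)$, so $F\mapsto[\alpha(F)]$ is an isomorphism by Lemma \ref{lem:normal}.
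\end{proof}

Together with \eqref{eq:R}, this proves Theorem \ref{thm:main}(3).

\section{Whitney twins and their nonisomorphic duals}\label{sec:duals}

Throughout this section $(P_n)$ is either sequence of partition posets, and $(Q_n)$ is any of $(Q_n^w)$, $(Q_n^\bullet)$, and $(Q_n^s)$.

\subsection{Filters and intervals}

The \emph{heap} $H(\alpha)$ of a legal word is the poset on its letters generated by the relations $x\prec y$, where $x$ precedes $y$ in $\alpha$ and does not commute with it. Let $J(H)$ denote the lattice of order ideals of a finite poset $H$. We use two standard facts \cite[Theorem 3.4.1 and Example 3.9.6]{EC1}. First, $J(H)$ determines $H$ up to isomorphism. Second, $\mu_{J(H)}(\emptyset,H)$ equals $(-1)^{|H|}$ if $H$ is an antichain, and $0$ otherwise.

\begin{lemma}\label{lem:heap}
The sequence $(Q_n)$ is uniform, and $[\hat0,[\alpha]]\cong J(H(\alpha))$ for every legal word $\alpha$.
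\end{lemma}

\begin{proof}
Let $\alpha$ have length $k$. The word $\alpha\beta$ is legal exactly when $\beta$ is a legal word on the $n-k$ numbers that are not second entries in $\alpha$. Identify these numbers with $[n-k]$ in increasing order. Since prefixes cancel, $[\beta]\mapsto[\alpha\beta]$ is an isomorphism from $Q_{n-k}$ to $U([\alpha])$.

The words equivalent to $\alpha$ are the linear extensions of $H(\alpha)$. Their prefixes are the linear extensions of its order ideals, and two such prefixes are equivalent exactly when they have the same letters. So taking the set of letters is a bijection from $[\hat0,[\alpha]]$ to $J(H(\alpha))$. It preserves order in both directions, since a linear extension of an ideal can be continued to one of any larger ideal.
\end{proof}

\subsection{Whitney duality}

\begin{theorem}\label{thm:dual}
For all $n$ and $k$,
\[
w_k(Q_n)=(-1)^kW_k(P_n)\qquad\text{and}\qquad W_k(Q_n)=(-1)^kw_k(P_n).
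\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:heap}, $(-1)^kw_k(Q_n)$ counts the classes of rank $k$ whose heap is an antichain, that is, the sets of $k$ pairwise commuting letters. View the letters as edges on $[n]$. By (C), such a set amounts to a partition of $[n]$ into $n-k$ connected components, with a star on each. A block $B$ has $|B|$ stars and $|B|$ decorations, which proves the first identity.

For a uniform sequence $X=(X_n)$, define the lower triangular matrices
\[
M_X=[w_{n-m}(X_n)]_{n,m\ge1},\qquad N_X=[W_{n-m}(X_n)]_{n,m\ge1}.
\]
They are mutually inverse, because the $(n,l)$ entry of $M_XN_X$ is
\[
\sum_{p\in X_n}\mu(\hat0,p)\,\#\{q\ge p:\rho(q)=n-l\}
=\sum_{\rho(q)=n-l}\ \sum_{p\le q}\mu(\hat0,p)=\delta_{n,l}.
\]
This applies to $P$ and $Q$ by Lemmas \ref{lem:uniform} and \ref{lem:heap}. Let $D$ be the diagonal matrix with entries $(-1)^n$. The first identity reads $M_Q=DN_PD$. Inverting it gives $N_Q=DM_PD$, which is the second.
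\end{proof}

The identities hold for both choices of $P$ and all three choices of $Q$. With Theorem \ref{thm:forests}, they give all of Theorem \ref{thm:main}(4), and they show that the three forest posets are Whitney twins as well.

\subsection{Distinguishing the duals}

By Theorem \ref{thm:forests}, the next result is Theorem \ref{thm:main}(5).

\begin{theorem}
We have $Q_n^w\not\cong Q_n^\bullet$ for $n\ge4$. Neither poset is isomorphic to $\SF_n$ for $n\ge3$.
\end{theorem}

\begin{proof}
Let $V$ be the poset on $\{x,y,z\}$ whose only strict relations are $x\prec y$ and $x\prec z$. Over $\Lambda_n^w$, the word $(1,2)^1(1,4)^0(1,3)^0$ has heap $V$. (This gives the interval used in \cite{GHQ}.) By Lemma \ref{lem:heap}, it suffices to show that no legal word over $\Lambda_n^\bullet$ has heap $V$.

In such a word, $y$ and $z$ would follow $x=(a,b)^u$ and commute with each other but not with $x$. Each shares an entry with $x$, and by legality that entry is $a$. Since $y$ and $z$ commute, $a$ is the first entry of both. By (C), both are then incomparable with $x$, so both have color $0$. But then $y$ and $z$ are incomparable in $\Lambda_n^\bullet$, a contradiction.

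For the second claim, the symmetric group acts on $\SF_n$ by automorphisms and is transitive on the atoms. In $Q_n^w$ and $Q_n^\bullet$, two distinct atoms have a common upper cover exactly when their letters commute. Every letter commutes with the $2\binom{n-2}{2}$ letters that share no entry with it. The letter $(n-1,n)^0$ commutes with no others, whereas $(1,2)^0$ also commutes with $(1,3)^1$. So no automorphism takes one of these two atoms to the other.
\end{proof}

\begin{remark}
Both bounds are sharp. For $n\le2$ the three posets are clearly isomorphic. In both $Q_3^w$ and $Q_3^\bullet$, every atom has two upper covers, and the commuting pairs form a path on four of the six letters. These data determine the poset, so $Q_3^w\cong Q_3^\bullet$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CF} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

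\bibitem{CV} F. Chapoton and B. Vallette, Pointed and multi-pointed partitions of type $A$ and $B$, \emph{J. Algebraic Combin.} 23 (2006), 295--316.

\bibitem{Die} V. Diekert, Transitive orientations, M\"obius functions, and complete semi-Thue systems for free partially commutative monoids, in \emph{Automata, Languages and Programming (ICALP 88)}, Lecture Notes in Comput. Sci. 317, Springer, 1988.

\bibitem{DK} V. Dotsenko and A. Khoroshkin, Character formulas for the operad of two compatible brackets and for the bi-Hamiltonian operad, \emph{Funct. Anal. Appl.} 41 (2007), 1--17.

\bibitem{GH} R. S. Gonz\'alez D'Le\'on and J. Hallam, The Whitney duals of a graded poset, \emph{J. Combin. Theory Ser. A} 177 (2021), 105301; arXiv:1803.03151.

\bibitem{GHQ} R. S. Gonz\'alez D'Le\'on, J. Hallam, and Y. A. Quiceno D., Whitney twins, Whitney duals, and operadic partition posets, \emph{Algebr. Comb.} 8 (2025), no. 6, 1567--1602; arXiv:2307.07480.

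\bibitem{GW} R. S. Gonz\'alez D'Le\'on and M. L. Wachs, On the (co)homology of the poset of weighted partitions, \emph{Trans. Amer. Math. Soc.} 368 (2016), 6779--6818; arXiv:1309.5527.

\bibitem{Qui} Y. A. Quiceno Dur\'an, Master's thesis, 2020, as cited in \cite{GHQ}.

\bibitem{Rei} D. L. Reiner, The combinatorics of polynomial sequences, \emph{Stud. Appl. Math.} 58 (1978), 95--117.

\bibitem{Sag} B. E. Sagan, A note on Abel polynomials and rooted labeled forests, \emph{Discrete Math.} 44 (1983), 293--298.

\bibitem{EC1} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition, Cambridge University Press, 2012.

\bibitem{Val} B. Vallette, Homology of generalized partition posets, \emph{J. Pure Appl. Algebra} 208 (2007), 699--725.

\bibitem{Vie} G. X. Viennot, Heaps of pieces, I: Basic definitions and combinatorial lemmas, in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, Springer, 1986, 321--350.

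\end{thebibliography}
\end{document}
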